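\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\un}[1]{\underline{#1}}

\title{Completing shellings one dimension at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oh (2026) proved that for $d \geq 2$ and $k \geq 1$, a pure $d$-dimensional $k$-decomposable complex can be grown, facet by facet and through $k$-decomposable complexes, into the $d$-skeleton of a simplex with $d-2$ more vertices. We give a short self-contained proof that treats all $k$ together. It rests on the observation that a facet whose boundary is already present can always be added. As a result each new vertex lowers the dimension of the problem by one, and in dimension two no new vertex is needed. We also shorten Oh's proof that $d-2$ is optimal.
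\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{shelling} of a pure $d$-dimensional simplicial complex is a list of its facets in which every facet after the first meets the union of the earlier ones in a pure $(d-1)$-dimensional complex. A basic example of a complex that is \emph{shellable}, meaning that it has a shelling, is the $d$-skeleton $S_{d,n}$ of the simplex on $[n]$. Simon predicted that one can never get stuck while shelling it.

\begin{conjecture}[Simon \cite{s94}]
Every shelling of a pure $d$-dimensional subcomplex of $S_{d,n}$ is the beginning of a shelling of $S_{d,n}$.
\end{conjecture}

Bj\"orner and Eriksson \cite{be94} proved this for $d=2$, and Bolognini and Sentinelli \cite{bs26} found counterexamples for all $d \geq 3$. Several positive results use the hierarchy of $k$-decomposable complexes of Provan and Billera \cite{pb80}, which runs from the vertex decomposable complexes ($k=0$) to the shellable ones ($k=d$). Coleman, Dochtermann, Geist and Oh \cite{cdgo22} completed every vertex decomposable complex on $[n]$ to $S_{d,n}$. Ghosal et al.\ \cite{ghkklotw25} completed every $1$-decomposable complex after introducing $d-2$ new vertices. Oh extended their result to all $k \geq 1$, and thereby to all shellable complexes.

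\begin{thmmain}[Oh \cite{oh26}]
For $d \geq 2$ and $k \geq 1$, every pure $d$-dimensional $k$-decomposable complex on $n$ vertices can be enlarged to $S_{d,n+d-2}$ by adding single facets, with all intermediate complexes $k$-decomposable.
\end{thmmain}

The proof in \cite{oh26} has two branches. For $k=1$ it quotes the main theorem of \cite{ghkklotw25}, which is proved by several nested inductions. For $k \geq 2$ it cones the complex by all the new vertices, adds triangles to the base of the coned complex, shows that the outcome is vertex decomposable, and finishes with the theorem of \cite{cdgo22}.

We give a single argument for all $k \geq 1$ that quotes no earlier result. The strategy is induction on $d$. We set one new vertex $a$ aside and use the others to complete the $(d-1)$-skeleton of the given complex $\Delta$. We then attach to $\Delta$ the cone with apex $a$ over this growing $(d-1)$-dimensional complex. Attaching a cone is an idea of \cite{ghkklotw25,oh26}. The new point is to let its base grow beyond $\Delta$, and from then on to regard the facets of $\Delta$ as filling holes in the cone. Filling a hole preserves $k$-decomposability for every $k$ (Lemma~\ref{lem:fill}). The same lemma supplies all the facets that are still missing once the cone is complete.

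Section~\ref{sec:prelim} contains the definitions and three short lemmas, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:tight}, which that proof does not use, revisits Oh's example showing that $d-3$ new vertices do not suffice.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic terminology}
Our notation mostly follows \cite{oh26}. A \emph{complex} is a nonempty finite family of finite sets, its \emph{faces}, closed under taking subsets. A face $F$ has dimension $|F|-1$. The maximal faces are the \emph{facets}, and a complex is \emph{pure} of dimension $d$ if they all have dimension $d$. In that case the faces of dimension $d-1$ are the \emph{ridges}. The complex generated by $F_1,\dots,F_t$ is written $\langle F_1,\dots,F_t\rangle$, and a \emph{simplex} is a complex $\langle F \rangle$, where $F$ may be empty.

The faces of $\Delta$ of dimension at most $t$ form its \emph{skeleton} $\skel_t\Delta$. We put $S_{t,W} := \skel_t\langle W\rangle$ and $S_{t,n} := S_{t,[n]}$. For a face $F$ of $\Delta$ and a new vertex $a$, the \emph{deletion}, \emph{link} and \emph{cone} are
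\begin{align*}
\del_F\Delta &:= \{G \in \Delta : F \not\subseteq G\},\\
\lk_F\Delta &:= \{G \setminus F : F \subseteq G \in \Delta\},\\
\Delta * a &:= \Delta \cup \{G \cup \{a\} : G \in \Delta\}.
\end{align*}

\begin{definition}[\cite{pb80}]
Let $k \geq 0$. A pure $d$-dimensional complex $\Delta$ is \emph{$k$-decomposable} if it is a simplex or has a \emph{shedding face}. This is a nonempty face $F$ of dimension at most $k$ such that $\del_F\Delta$ is pure of dimension $d$, and $\del_F\Delta$ and $\lk_F\Delta$ are $k$-decomposable.
\end{definition}

The deletion and link of a shedding face have fewer faces than $\Delta$. Unless stated otherwise, inductions in this section are on the number of faces. Two facts follow at once. Every $0$-dimensional complex is $k$-decomposable, since its vertices can be shed in any order. Every $k$-decomposable complex of positive dimension is connected, since the deletion of a shedding face is connected by induction and contains a vertex of every facet.

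Fix $k$. For pure complexes $\Delta \subseteq \Gamma$ of equal dimension, we write
\[
\Delta \to \Gamma
\]
if $\Delta$ is $k$-decomposable and the other facets of $\Gamma$ can be added to it one at a time so that the complex is $k$-decomposable after every step. This relation is transitive.

\subsection{Cones and ridges}
The two lemmas of this subsection are known, and we prove them to keep the argument self-contained. The first is a case of \cite[Proposition 2.4]{pb80}.

\begin{lemma}
\label{lem:cone}
If $\Lambda$ is $k$-decomposable, then so is $\Lambda * a$.
\end{lemma}
\begin{proof}
The cone over a simplex is a simplex. A shedding face $F$ of $\Lambda$ is one of $\Lambda * a$ by induction, because $\del_F(\Lambda * a) = (\del_F\Lambda) * a$ and $\lk_F(\Lambda * a) = (\lk_F\Lambda) * a$.
\end{proof}

The second merges \cite[Lemma 2.8]{ghkklotw25} with the lemma on skeleta in \cite[Section 2.2]{oh26}; see also \cite[Lemma 3.10]{w11}.

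\begin{lemma}
\label{lem:ridges}
The ridges of a $k$-decomposable complex $\Delta$ of dimension $d \geq 0$ can be listed so that every nonempty initial segment generates a $k$-decomposable complex. In particular, $\skel_{d-1}\Delta$ is $k$-decomposable.
\end{lemma}
\begin{proof}
If $\Delta = \langle H \rangle$, any order works, by induction on the length $i$ of the segment. Indeed, for $i \geq 2$ the deletion of $v_i$ from $\langle H \setminus \{v_1\},\dots,H \setminus \{v_i\}\rangle$ is the simplex $\langle H \setminus \{v_i\}\rangle$, and the link of $v_i$ is generated by $i-1$ ridges of that simplex.

Otherwise let $F$ be a shedding face. First list the ridges of $\del_F\Delta$ in the order given by induction. By purity they generate $\skel_{d-1}(\del_F\Delta)$. If $F$ is a facet, $\Delta$ has no other ridges. If not, the other ridges are the sets $F \cup G$ with $G$ a ridge of $\lk_F\Delta$, and we list them next, in the order given by induction for the link. A segment that reaches this second part generates a complex with shedding face $F$: the deletion is $\skel_{d-1}(\del_F\Delta)$, and the link is generated by an initial segment of the list for $\lk_F\Delta$.
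\end{proof}

\subsection{Filling holes}
A \emph{hole} of a pure $d$-dimensional complex is a $(d+1)$-set that is not a face, although all its proper subsets are. It is a familiar fact that a hole can be appended to any shelling. For $k<d$ a hole is too large to serve as a shedding face, but it turns out that no new shedding face is needed. For $d=2$ and $k=1$, it was shown in \cite[Section 3]{ghkklotw25} that the holes can be filled in a suitable order.

\begin{lemma}[Filling]
\label{lem:fill}
Let $\Delta$ be $k$-decomposable of dimension $d \geq 0$. If $H$ is a hole of $\Delta$, then $\Delta \cup \{H\}$ is $k$-decomposable. Consequently, $\Delta \to \Gamma$ for every pure $d$-dimensional complex $\Gamma \supseteq \Delta$ with the same $(d-1)$-skeleton as $\Delta$.
\end{lemma}
\begin{proof}
We may assume $d \geq 1$. Then $\Delta$ contains the vertices of $H$ but not $H$, so it is not a simplex and has a shedding face $F$. There are two cases.
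\begin{itemize}
\item If $F \not\subseteq H$, adding $H$ leaves $\lk_F\Delta$ unchanged and fills the hole $H$ of $\del_F\Delta$.
\item If $F \subseteq H$, then $F \neq H$ as $F$ is a face. Adding $H$ leaves $\del_F\Delta$ unchanged and fills the hole $H \setminus F$ of $\lk_F\Delta$.
\end{itemize}
By induction, $F$ is a shedding face of $\Delta \cup \{H\}$ in both cases. For the last claim, each facet of $\Gamma$ outside $\Delta$ is a hole, and it remains one until it is added.
\end{proof}

\section{Main result}
\label{sec:main}

\subsection{Trading a vertex for a dimension}
With one new vertex, a completion of the $(d-1)$-skeleton yields a completion of the complex itself.

\begin{proposition}
\label{prop:step}
Let $\Delta \subseteq S_{d,W}$ be $k$-decomposable of dimension $d \geq 1$, and let $a \notin W$. If $\skel_{d-1}\Delta \to S_{d-1,W}$, then $\Delta \to S_{d,W \cup \{a\}}$.
\end{proposition}
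\begin{proof}
List the ridges of $\Delta$ as $G_1,\dots,G_p$ using Lemma~\ref{lem:ridges}, and the remaining $d$-subsets of $W$ as $G_{p+1},\dots,G_q$ using the hypothesis. Then every $\Lambda_i := \langle G_1,\dots,G_i\rangle$ is $k$-decomposable. Add the facets $G_1 \cup \{a\},\dots,G_q \cup \{a\}$ to $\Delta$ in this order. After $i$ steps we have
\[
\Delta_i := \Delta \cup (\Lambda_i * a).
\]

If $i \leq p$, then $\Lambda_i \subseteq \Delta$. So $a$ is a shedding vertex of $\Delta_i$, with deletion $\Delta$ and link $\Lambda_i$.

If $i > p$, then $\skel_{d-1}\Delta \subseteq \Lambda_i$. So $\Delta_i$ has the same $(d-1)$-skeleton as its subcomplex $\Lambda_i * a$, and it is $k$-decomposable by Lemmas~\ref{lem:cone} and~\ref{lem:fill}.

Thus $\Delta \to \Delta_q$. Finally, $\Delta_q$ contains $S_{d-1,W} * a$, and hence every subset of $W \cup \{a\}$ of size at most $d$. Lemma~\ref{lem:fill} gives $\Delta_q \to S_{d,W \cup \{a\}}$.
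\end{proof}

The first $p$ steps are the coning of \cite[Section 2.3]{oh26}. The later complexes $\Delta_i$ are near-cones in the sense of Bj\"orner and Kalai \cite{bk88}.

\subsection{Proof of the main theorem}
It remains to start the induction. We do so with the move, also used in \cite{ghkklotw25,oh26}, that closes a path of length two into a triangle.

\begin{theorem}
\label{thm:main}
For $d \geq 2$ and $k \geq 1$, every pure $d$-dimensional $k$-decomposable complex $\Delta$ with vertex set $[n]$ satisfies $\Delta \to S_{d,n+d-2}$.
\end{theorem}
\begin{proof}
We use induction on $d$. Let $d=2$. The graph $\skel_1\Delta$ is connected, so unless it is complete it has edges $uv$ and $vw$ such that $uw$ is a missing edge. Adding the facet $uvw$ creates only the faces $uw$ and $uvw$. As $k \geq 1$, the edge $uw$ is a shedding face of the new complex, with deletion $\Delta$ and link $\langle v \rangle$. Repeat until the graph is complete, and then apply Lemma~\ref{lem:fill} to reach $S_{2,n}$.

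Now let $d \geq 3$. The complex $\skel_{d-1}\Delta$ has vertex set $[n]$ and is $k$-decomposable by Lemma~\ref{lem:ridges}. By induction, $\skel_{d-1}\Delta \to S_{d-1,n+d-3}$. Proposition~\ref{prop:step} with $W=[n+d-3]$ and $a=n+d-2$ gives $\Delta \to S_{d,n+d-2}$.
\end{proof}

\begin{example}
Let $k=1$, $\Delta = \langle 1234, 2345\rangle$ and $a=6$. We list the ridges as $123$, $124$, $134$, $234$, $235$, $245$, $345$, and complete them to $S_{2,5}$ by the triangle $125$ followed by the holes $135$ and $145$. We add the cones over these ten triangles to $\Delta$ in this order, and reach $S_{3,6}$ by filling the holes $1235$, $1245$ and $1345$. Right after $1256$ is added, the deletion of $6$ is not pure. This is where Lemma~\ref{lem:fill} takes over from shedding the apex.
\end{example}

\begin{remark}
The induction can start in any dimension. If $\skel_t\Delta \to S_{t,n}$ for some $2 \leq t \leq d$, the same proof gives $\Delta \to S_{d,n+d-t}$, so $d-t$ new vertices suffice for that complex.
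\end{remark}

\section{Optimality of the number of new vertices}
\label{sec:tight}

The example in this section is Oh's inflation \cite[Section 4]{oh26} of a complex of Bolognini and Sentinelli \cite{bs26}, and the obstruction to completing it is also taken from those papers. Our contribution is a shorter proof that it is $1$-decomposable.

\subsection{The inflated complex}
Let $\Gamma_0$ be the complex on $[8]$ from \cite{bs26} with the following facets $T_1,\dots,T_{21}$:
\begin{gather*}
148,\ \un{3}48,\ \un{2}34,\ 34\un{7},\ 3\un{6}8,\ 3\un{5}6,\ \un{16}8,\ 3\un{57},\ \un{2}3\un{6},\ \un{1}4\un{7},\ 1\un{67},\\
\un{15}6,\ \un{2}6\un{7},\ \un{25}7,\ 2\un{45},\ \un{12}5,\ 4\un{58},\ 1\un{28},\ 2\un{78},\ \un{1}2\un{3},\ \un{4}5\un{6}.
\end{gather*}
For $j \geq 2$ let $R_j$ be the set of the one or two underlined vertices of $T_j$. Two properties can be read off the list.
\begin{enumerate}
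\item[(a)] A subset of $T_j$ lies in no earlier facet exactly when it contains $R_j$.
\item[(b)] Every pair in $[8]$ is a face, and every $4$-subset of $[8]$ contains at most two facets. (The second condition says that no vertex link contains a $3$-cycle.)
\end{enumerate}

Fix $d \geq 3$, and let $V$ be the disjoint union of linearly ordered sets $C_1,\dots,C_8$ of size $d-1$. For $G \subseteq V$ put $\supp G := \{i : G \cap C_i \neq \emptyset\}$, and define
\[
\mE_j := \{G \subseteq V : |G| \leq d+1,\ \supp G \in \langle T_1,\dots,T_j\rangle\}, \qquad \mE := \mE_{21}.
\]
For $d=3$, the shelling $T_1,\dots,T_{21}$ is lifted to a shelling of $\mE$ in \cite{bs26}. We lift it directly to a $1$-decomposition, for every $d$.

\begin{lemma}
\label{lem:inflate}
The complex $\mE$ is pure of dimension $d$ and $1$-decomposable.
\end{lemma}
\begin{proof}
Skeleta of simplices are $1$-decomposable by repeated use of Lemma~\ref{lem:ridges}. This covers $\mE_1 = S_{d,\,C_1 \cup C_4 \cup C_8}$. For $j \geq 2$, the faces of $\mE_j$ outside $\mE_{j-1}$ are the sets $G$ with $|G| \leq d+1$ and $R_j \subseteq \supp G \subseteq T_j$, by (a). Call $\{\max(G \cap C_i) : i \in R_j\}$ the \emph{top} of such a face. We add these faces in batches, one for each top, taking the tops in lexicographic order. A subset of $G$ lies in $\mE_{j-1}$ or has a top no later than that of $G$, so we have a complex after each batch.

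Given a top $P$, let $W_P$ consist of all elements of $C_i$ for $i \in T_j \setminus R_j$, and of the elements of $C_i$ smaller than the one in $P$ for $i \in R_j$. The batch of $P$ consists of the sets $P \cup G'$ with $G' \subseteq W_P$ and $|G'| \leq d+1-|P|$. It includes $P$, so no earlier face contains $P$. Since $|P| \in \{1,2\}$, we have
\[
|W_P| \geq (3-|P|)(d-1) \geq d+1-|P|,
\]
so the complex is still pure after this batch. It has shedding face $P$, because the deletion of $P$ is the previous complex and the link of $P$ is $S_{d-|P|,W_P}$.
\end{proof}

\subsection{The obstruction}
Here we use one published fact.

\begin{lemma}[{\cite[Lemma 2.10]{cdgo22}}]
\label{lem:last}
Let $\Delta$ be a shellable pure $d$-dimensional complex and $H \notin \Delta$ a $(d+1)$-set. If $\Delta \cup \langle H\rangle$ is shellable, then $H$ can be appended to any shelling of $\Delta$, that is, $\Delta \cap \langle H\rangle$ is pure of dimension $d-1$.
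\end{lemma}

\begin{theorem}[Oh \cite{oh26}]
Let $d \geq 3$, and let $A$ be disjoint from $V$ with $|A| \leq d-3$. The $1$-decomposable complex $\mE$ cannot be enlarged to $S_{d,V \cup A}$ by adding single facets with all intermediate complexes shellable.
\end{theorem}
\begin{proof}
Suppose it can. Since $\mE \neq S_{d,V}$, there is a first added facet $H$ such that $N := H \cap V$ is not in $\mE$. Let $\Delta$ be the complex just before $H$ is added. The faces of $\Delta$ inside $V$ are those of $\mE$, and by (b) they include all pairs.

We have $4 \leq |N| \leq d+1$, so $\supp N \notin \Gamma_0$ and $|\supp N| \geq 3$. It follows that $N$ contains two distinct triples $N_1,N_2 \notin \Delta$. Indeed, if $|\supp N| = 3$, then $N$ meets some $C_i$ twice, so two triples in $N$ have support $\supp N$. If $|\supp N| \geq 4$, apply (b) to four elements of $\supp N$.

Choose $x \in N_1 \setminus N_2$. By Lemma~\ref{lem:last}, the edge $N_1 \setminus \{x\}$ lies in a face of $\Delta$ of the form $H \setminus \{y\}$. This face cannot contain $N_1$, so $y=x$. But then it contains $N_2$, a contradiction.
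\end{proof}

\end{document}
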